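\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbf B}
\newcommand{\m}{\mathbf m}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A mean value proof of regularity for Lagrangian currents]
{A mean value proof of Allard-type regularity for Hamiltonian stationary Lagrangian currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ding's Allard-type theorem for integral Lagrangian currents with
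bounded single-valued harmonic phases in Ricci-flat K\"ahler manifolds, and of the almost
monotonicity formula behind its hypothesis. The main tool is an exact monotonicity formula,
weighted by any function $f$ of the phase with $f''\ge f\ge0$. Applied to two hyperbolic
sines, it shows directly that the oscillation of the phase decays. No Sobolev inequality,
Neumann-Poincar\'e inequality or De Giorgi-Nash-Moser iteration is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be a bounded open set in a Ricci-flat K\"ahler manifold $(M,\omega,J)$ of complex
dimension $n$, carrying a holomorphic $n$-form $\Omega$ of constant norm and unit comass.
On an oriented Lagrangian submanifold $L\subset U$ one has
$\Omega|_L=e^{i\theta}\mathrm{vol}_L$, and the \emph{phase} $\theta$ determines the mean
curvature by $H=J\nabla^L\theta$. Constant phases give the special Lagrangians of
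Harvey-Lawson \cite{HL}. Harmonic phases give the \emph{Hamiltonian stationary}
Lagrangians of Oh \cite{Oh}.

One obstacle to a regularity theory for the latter is that their volume ratios need not be
monotone. For surfaces, substitutes were found by Schoen-Wolfson \cite{SW} and Rivi\`ere
\cite{R}. In higher dimensions, Orriols \cite{O} proved partial regularity of Legendrian
minimizers without such a formula. Chen-Warren \cite{CW} showed that $C^1$ solutions in
$\C^n$ are analytic, and Bhattacharya-Orriols-Skorobogatova \cite{BOS} obtained sharp partial
regularity for Lipschitz graphs. Recently, Ding \cite{D} proved an almost monotonicity formula
and an Allard-type theorem in all dimensions, for currents whose harmonic phase is bounded
and single-valued. We give simpler proofs of both results.

We work in the setting of \cite{D}. Embed $U$ isometrically in $\R^m$, write $\B_r(p)$ for
open balls of $\R^m$ and $\B_r=\B_r(0)$, and suppose that $\partial U\cap\B_{R_0}=\emptyset$.
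Let the second fundamental form of $U$ satisfy $|\mathbf A_U(X,X)|\le\kappa|X|^2/n$.
Throughout, $T$ is an integral Lagrangian current without boundary in $U$, with support $L$,
weight measure $\mu$, and bounded single-valued harmonic phase $\theta$ (Definition
\ref{def}). Given a center $p$, put $\rho(x)=|x-p|$, and let $\nu=|\nabla^N\rho|$ be the
length of the component of $D\rho$ normal to $L$. Set
\[
\ell=\max\Big\{2,\ 2^{n/2}e^{\kappa R_0}\sup_{L\cap\B_{R_0}}|\theta|\Big\},\qquad
b=\frac{\ell^2}{2^{n+2}},\qquad h=|\theta|^{\ell-2}|\nabla^L\theta|^2 .
\]
Ding's almost monotone quantity is
\[
\m_p(r)=\frac1{r^n}\int_{\B_r(p)}|\theta|^\ell d\mu+be^{-\kappa r}\int_{r/2}^rW(s)\,ds,
\qquad\text{where}\quad W(s)=s^{1-n}\int_{\B_s(p)}h\,d\mu .
\]

\begin{theorem}\label{almost}
If $0<r<R$ and $\B_R(p)\subset\B_{R_0}$, then
\begin{equation}\label{eq-almost}
\begin{aligned}
e^{\kappa R}\m_p(R)\ge e^{\kappa r}\m_p(r)
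&+\frac{n-1}n\int_{\B_R(p)\setminus\B_r(p)}\frac{|\theta|^\ell\nu^2}{\rho^n}\,d\mu\\
&+\frac23G(r,R)-\frac1{nr^n}\int_{\B_r(p)}|\theta|^\ell\nu^2d\mu,
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq-G}
G(r,R):=\frac{\ell^2}4\int_r^R s^{-n-1}\int(s^2-\rho^2)_+\,h\,d\mu\,ds
\ \ge\ 3b\int_{r/2}^{R/2}W(s)\,ds .
\end{equation}
The limit $\m_p=\lim_{r\to0}\m_p(r)$ exists, and
$e^{\kappa R}\m_p(R)\ge\m_p+\frac23G(0,R)$.
\end{theorem}

This contains \cite[Theorem 1.1]{D}, which has the smaller term $b\int_r^{R/2}W$ in place
of $\frac23G(r,R)$. The main theorem is the following. Here $\omega_n$ is the volume of the
unit $n$-ball, and $d_G$ is the distance in the Grassmannian of $n$-planes in $\R^m$.

\begin{theorem}\label{main}
For each $\beta>1$ there are $\delta\in(0,1/4]$ and $C>0$, depending only on $n,\beta$ and
$U$, with the following property. Suppose that $0\in L$, $0\le\theta\le\beta$, and that
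\begin{equation}\label{hyp}
\mu(\B_r)\le(1+\delta)\omega_nr^n,\qquad \m_0(r)\le(1+\delta)\m_0
\end{equation}
for some $r\in(0,\delta]$. Then $L\cap\B_{r/2}$ is a smooth embedded Lagrangian
submanifold, and
\[
d_G(T_xL,T_yL)\le C|x-y|/r\qquad\text{for all }x,y\in L\cap\B_{r/2}.
\]
\end{theorem}

\begin{remark}
The case $r=\delta$ gives \cite[Theorem 1.3]{D}, with $\B_{\delta/2}$ in place of
$\B_{\delta/9}$. The radius $r$ is left unspecified in that statement, and it equals
$\delta$ in the proof given there (see \cite[Theorem 6.8]{D}).
\end{remark}

The central step is a H\"older estimate for $\theta$. In \cite{D} it is reached through
density estimates, a quantitative indecomposability of $T$, an isoperimetric inequality,
a Neumann-Poincar\'e inequality, and De Giorgi-Nash-Moser iteration. We replace this chain
by one formula. For a function $f$ on $\R$, define
\[
\M_{p,s}(f)=\frac{(n+2)\,e^{\kappa s}}{2\omega_n\,s^{n+2}}
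\int(s^2-\rho^2)_+\,f(\theta)\,d\mu .
\]
The normalization makes $\M_{p,s}(1)=e^{\kappa s}$ on an $n$-plane through $p$.

\begin{theorem}\label{exact}
Let $\B_R(p)\subset\B_{R_0}$, and let $f\in C^2(\R)$ satisfy
$f''(\theta)\ge f(\theta)\ge0$ $\mu$-a.e.\ in $\B_R(p)$. Then $\M_{p,s}(f)$ is
nondecreasing in $s\in(0,R]$. More precisely, for a.e.\ $s$,
\[
\frac d{ds}\M_{p,s}(f)\ge\frac{n+2}{2\omega_n\,s^{n+3}}
\int_{\B_s(p)}f(\theta)\rho^2\nu^2d\mu .
\]
\end{theorem}

As there is no error term, we get a mean value inequality with the sharp constant. If
$\theta$ ranges over $[a_-,a_+]$ in a ball, we apply this inequality to $\sinh(\theta-a_-)$ and
$\sinh(a_+-\theta)$. It shows that $\theta$ can come close to both $a_-$ and $a_+$ near the
center only if there is enough volume for two sheets. So the oscillation decays where the
volume ratio is near one. Conversely, the weight $\cosh(\theta-c)$ shows that small
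oscillation keeps the volume ratio near one at all smaller scales.

Several of the ideas come from earlier work. Absorbing the mean curvature by a convex
function of the harmonic phase is Ding's idea, and our proof of Theorem \ref{almost} is a
condensed form of his computation. Weights depending on the phase were used earlier in
Lagrangian mean curvature flow by Chen-Li \cite{CL} and Neves \cite{N}. The passage from a
weighted monotonicity formula to decay of oscillation follows De Philippis-Gasparetto-Schulze
\cite[\S2.1]{DGS}, who treat the height of a varifold with bounded mean curvature. Lemma
\ref{cal} is a weak form of a standard Lie derivative computation; compare \cite[\S3.2]{BOS}
for Lipschitz graphs, and Cooper-Wolfson \cite{CoW} for weak derivatives of the phase on
varifolds. Like \cite{D}, we pass from a H\"older phase to a $C^{1,\alpha}$ graph by the
general version of Allard's theorem due to Bourni-Volkmann \cite{BV}. No result of \cite{D}
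is used in the proofs. The compactness theorem and the applications to graphs in \cite{D}
are not treated here.

\section{Preliminary}

\subsection{Lagrangian currents with harmonic phases}

We refer to \cite{S} for currents and varifolds. Write
$\mu=\vartheta\,\mathcal H^n\llcorner L$ with integer multiplicity $\vartheta$, and let
$\vec T$ be the orientation of $T$. The approximate tangent planes of $T$ are Lagrangian
$\mu$-a.e., and a phase is a real measurable function with $\ip\Omega{\vec T}=e^{i\theta}$.

\begin{definition}\label{def}
A bounded phase $\theta$ is \emph{single-valued harmonic} if every point of $L$ has a
neighborhood $U'$ with the following property. In $U'$ we have $T=\sum_jT_j$ and
$\mu=\sum_j\mu_j$, for at most countably many integer multiplicity currents $T_j$ without
boundary in $U'$, with weight measures $\mu_j$. For each $j$ there are Lipschitz functions
$\theta_{j,k}$ and a vector field $\xi_j$ such that, as $k\to\infty$,
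\[
\theta_{j,k}\to\theta\ \text{ strongly},\qquad
\nabla^L\theta_{j,k}\rightharpoonup\xi_j\ \text{ weakly in }L^2(\mu_j),
\]
and $\int\ip{\xi_j}{\nabla^L\phi}\,d\mu_j=0$ for all Lipschitz $\phi$ with compact support
in $U'$.
\end{definition}

This is what \cite[Definition 2.4]{D} provides, in the form in which it is used in
\cite[\S5]{D}. There the $T_j$ are the indecomposable components, each carrying its own
multiplicity, and $\theta$ is harmonic with finite Cheeger energy on each of them. Finite
energy gives Lipschitz approximations whose tangential gradients are bounded in the Hilbert
space $L^2(\mu_j;\R^m)$, so a subsequence of the gradients converges weakly. We never use
indecomposability.

The mollifications of a Lipschitz function converge uniformly with bounded gradients. Their
tangential gradients therefore converge weakly-$*$ on every $C^1$ submanifold, and hence in
$L^\infty(\mu)$, by rectifiability. So integral identities that are linear in a test function
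and its tangential gradient extend from smooth to Lipschitz test functions.

\subsection{Two theorems on varifolds}

Besides the constancy theorem and linear Schauder estimates, we quote the following results.

\begin{theorem}[Allard {\cite[6.4 and 5.3]{A}}]\label{allard}
Let $V_k$ be integral $n$-varifolds in $\B_1$ with bounded masses and
$\|\delta V_k\|(\B_s)\to0$ for each $s<1$. Then a subsequence converges to a stationary
integral varifold in $\B_1$. If a stationary integral varifold in $\B_1$ has mass at most
$\omega_n$ and contains $0$ in its support, then it is a flat unit disc of multiplicity one.
\end{theorem}

For a vector field $X$, let $\|D^LX\|$ be the operator norm of $DX$ restricted to the tangent
plane of $L$.

\begin{theorem}[Bourni-Volkmann {\cite[Theorem 1.2]{BV}}]\label{bv}
For $\alpha\in(0,1)$ there are $\delta_0,\gamma_0\in(0,1)$ and $C_0$, depending only on
$n,m,\alpha$, with the following property. Let $\mu$ be the weight of an integral $n$-varifold
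with support $L\ni p$. Suppose that $\mu(\B_{s_0}(p))\le(1+\delta_0)\omega_ns_0^n$, that
$Ks_0^\alpha\le\delta_0$, and that
\[
\int\dv_LX\,d\mu\le Ks^\alpha\int\|D^LX\|\,d\mu
\]
for all balls $\B_s(x)\subset\B_{s_0}(p)$ and all $X\in C^1_c(\B_s(x);\R^m)$. Then in
$\B_{\gamma_0s_0}(p)$ the set $L$ is the graph of a function $u$ over an $n$-plane, with
$\sup|Du|+s_0^\alpha[Du]_\alpha\le C_0$.
\end{theorem}

\noindent\textbf{Notational conventions.}
All balls lie in $\B_{R_0}$, and all test functions and test fields are Lipschitz with compact
support in $\B_{R_0}$. Suprema and oscillations of functions of $\theta$ are essential with
respect to $\mu$. We write $\osc(p,s)$ for the oscillation of $\theta$ in $\B_s(p)$, taken to
be zero if the ball misses $L$. Let $A$ be the trace of $\mathbf A_U$ on the tangent plane of
$L$, so that $|A|\le\kappa$. If $X^U$ is the component of $X$ tangent to $U$, then
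\begin{equation}\label{amb}
\dv_LX=\dv_LX^U-\ip AX .
\end{equation}

\section{Phase and first variation for Lagrangian currents}

The whole relation between the phase and the first variation comes from $\partial T=0$.

\begin{lemma}\label{cal}
For every test field $Y$ tangent to $U$,
\begin{equation}\label{eq-cal}
\int e^{i\theta}\big(\dv_LY-i\dv_L(JY)\big)\,d\mu=0 .
\end{equation}
The same holds for each $T_j$ when $Y$ is supported in $U'$.
\end{lemma}

\begin{proof}
We may take $Y$ smooth. Being holomorphic of constant norm, $\Omega$ is parallel. Write
$\vec T=e_1\wedge\dots\wedge e_n$ with orthonormal $e_k$, which form a unitary basis.
By Cartan's formula and the complex linearity of $\Omega$,
\[
\ip{d\iota_Y\Omega}{\vec T}=\sum_k\Omega(e_1,\dots,\nabla_{e_k}Y,\dots,e_n)
=e^{i\theta}\sum_k\big(\ip{\nabla_{e_k}Y}{e_k}+i\ip{\nabla_{e_k}Y}{Je_k}\big).
\]
This is the integrand of \eqref{eq-cal}, and $T(d\iota_Y\Omega)=0$.
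\end{proof}

\begin{lemma}\label{weak}
There is a field $\nabla^L\theta\in L^2_{\rm loc}(\mu)$, tangent to $L$, such that
$H=J\nabla^L\theta$ is the generalized mean curvature of $T$ in $U$. For $F\in C^1(\R)$,
test fields $X$ and test functions $\phi\ge0$,
\begin{gather}
\int\Big(F(\theta)\big(\dv_LX+\ip{H+A}X\big)+F'(\theta)\ip{\nabla^L\theta}X\Big)d\mu=0,
\label{fv}\\
\int\Big(F'(\theta)|H|^2\phi+F(\theta)\ip{\nabla^L\theta}{\nabla^L\phi}\Big)d\mu\le0
\qquad\text{if }F'(\theta)\phi\ge0\text{ a.e.},\label{sub}\\
\int F'(\theta)|H|^2\phi^2d\mu\le4\int\frac{F(\theta)^2}{F'(\theta)}|\nabla^L\phi|^2d\mu
\qquad\text{if }F'>0.\label{cac}
\end{gather}
\end{lemma}

\begin{proof}
The inequality \eqref{cac} follows from \eqref{sub}, applied to $\phi^2$, by Cauchy-Schwarz.
In the other two statements we may assume that $F$ has compact support, as $\theta$ is bounded.

First consider one piece $T_j$ in $U'$, and take $\theta_{j,k}\to\theta$ a.e. Let $Y$ be tangent to
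$U$. Apply \eqref{eq-cal} to the products of $Y$ with the real and imaginary parts of
$F(\theta_{j,k})e^{-i\theta_{j,k}}$, combine the results, and let $k\to\infty$. We get
\[
\int\Big(F(\theta)\big(\dv_LY-i\dv_L(JY)\big)
+(F'-iF)(\theta)\big(\ip{\xi_j}Y-i\ip{\xi_j}{JY}\big)\Big)d\mu_j=0 .
\]
By \eqref{amb}, the real part with $Y=X^U$ is \eqref{fv} for $\mu_j$, with
$\nabla^L\theta=\xi_j$ and $H=J\xi_j$. Next, test the harmonicity condition with
$F(\theta_{j,k})\phi$ and let $k\to\infty$. This gives \eqref{sub} for $\mu_j$, with equality.

Hence \eqref{cac} holds for each piece. Taking $F(t)=t$ and summing, we find
\[
\sum_j\int|\xi_j|^2\phi^2d\mu_j\le4\sup\theta^2\int|\nabla^L\phi|^2d\mu<\infty .
\]
So we can define $\nabla^L\theta=\sum_j\frac{d\mu_j}{d\mu}\,\xi_j$ in $U'$, and Jensen's inequality
gives $|\nabla^L\theta|^2\mu\le\sum_j|\xi_j|^2\mu_j$. Summing over $j$ now proves \eqref{fv} and
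\eqref{sub} in $U'$. The case $F=1$ of \eqref{fv} identifies $J\nabla^L\theta$ as the mean
curvature, so $\nabla^L\theta$ is independent of all choices. A partition of unity finishes
the proof.
\end{proof}

The field $\nabla^L\theta=-JH$ is the one so denoted in \cite{D}. The identity \eqref{eq-cal}
also bounds the first variation by the oscillation of the phase, in the form needed for
Theorem \ref{bv}.

\begin{lemma}\label{fvosc}
If $\varepsilon:=\osc(p,s)+\kappa s\le1/6$, then every test field $X$ supported in $\B_s(p)$
satisfies
\[
\Big|\int\dv_LX\,d\mu\Big|\le9n\varepsilon\int\|D^LX\|\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $Y=X^U$, and choose $c$ with $|\theta-c|\le\osc(p,s)$ a.e.\ in the ball. Multiplying
\eqref{eq-cal} by $e^{-ic}$ and taking the real part gives
\[
\int\dv_LY\,d\mu=\int\Big(\big(1-\cos(\theta-c)\big)\dv_LY-\sin(\theta-c)\dv_L(JY)\Big)d\mu .
\]
Both divergences on the right are bounded by $n\|D^LX\|+\kappa|X|$. With \eqref{amb}, this
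yields
\begin{equation}\label{eq-pre}
\Big|\int\dv_LX\,d\mu\Big|\le2n\osc(p,s)\int\|D^LX\|\,d\mu+3\kappa\int|X|\,d\mu .
\end{equation}
To remove the last term, apply \eqref{eq-pre} to $Z=|X|(x-p)$. We have
$\dv_LZ\ge n|X|-s\|D^LX\|$ and $\|D^LZ\|\le|X|+s\|D^LX\|$, so
\[
(n-3n\varepsilon)\int|X|\,d\mu\le(1+2n\varepsilon)\,s\int\|D^LX\|\,d\mu .
\]
Thus $\int|X|\,d\mu\le3s\int\|D^LX\|\,d\mu$, and we substitute this in \eqref{eq-pre}.
\end{proof}

\section{Lagrangian currents with harmonic phases: monotonicity}

Theorems \ref{almost} and \ref{exact} come from two choices of a radial cutoff in one
inequality. By monotone convergence, we may assume that $\overline{\B_R(p)}\subset\B_{R_0}$.
We abbreviate $f(\theta),f''(\theta)$ to $f,f''$.

\begin{lemma}\label{radial}
Let $\gamma\ge0$ be a continuous piecewise $C^1$ function on $[0,\infty)$ that vanishes on
$[R,\infty)$, and put $\Gamma(\rho)=\int_\rho^\infty t\gamma(t)\,dt$. If $f\in C^2(\R)$ and
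$f,f''\ge0$ a.e.\ in $\B_R(p)$, then
\begin{equation}\label{eq-radial}
\int\big((\kappa\rho-n)\gamma-\rho\gamma'\big)f\,d\mu\ \ge\
\int\big(-\rho\gamma'\nu^2f-\rho\gamma\nu|H|f+\Gamma|H|^2f''\big)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{fv} with $F=f$ and $X=\gamma(\rho)(x-p)=-D(\Gamma\circ\rho)$. Then
$\dv_LX=n\gamma+\rho\gamma'(1-\nu^2)$. The value of $\gamma'$ at a corner is irrelevant,
because $\nu=1$ a.e.\ on each sphere about $p$. Since $H$ is normal to $L$, we have
$\ip{H+A}X\ge-\rho\gamma(\nu|H|+\kappa)$. Finally, \eqref{sub} with $F=f'$ and
$\phi=\Gamma\circ\rho$ gives
$\int f'(\theta)\ip{\nabla^L\theta}X\,d\mu\ge\int\Gamma|H|^2f''d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Take $\gamma=w:=(s^2-\rho^2)_+$. Then $\Gamma=w^2/4$, and $-\rho\gamma'=2\rho^2=2s^2-2w$ in
$\B_s(p)$. The function $I(s)=\int wf\,d\mu$ is locally Lipschitz, with
$I'(s)=2s\int_{\B_s(p)}f\,d\mu$ a.e. As $f''\ge f$, the inequality \eqref{eq-radial} gives
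\begin{align*}
sI'-(n+2)I+\kappa sI
&\ge\int_{\B_s(p)}\Big(2\rho^2\nu^2-\rho\nu w|H|+\tfrac14w^2|H|^2\Big)f\,d\mu\\
&=\int_{\B_s(p)}\Big(\rho^2\nu^2+\big(\rho\nu-\tfrac12w|H|\big)^2\Big)f\,d\mu .
\end{align*}
The left side equals $e^{-\kappa s}s^{n+3}\big(e^{\kappa s}s^{-n-2}I\big)'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
The inequality in \eqref{eq-G} follows from $s^2-\rho^2\ge\frac34s^2$ on $\B_{s/2}(p)$.
In Lemma \ref{radial}, take $f(t)=|t|^\ell$ and
\[
\gamma=\int_r^Re^{\kappa s}s^{-n-1}\mathbf 1_{\{\rho<s\}}\,ds,\qquad\text{so that}\quad
\Gamma=\frac12\int_r^Re^{\kappa s}s^{-n-1}(s^2-\rho^2)_+\,ds .
\]
Then $-\rho\gamma'=e^{\kappa\rho}\rho^{-n}\mathbf 1_{\{r\le\rho<R\}}$. From
$(\kappa s-n)e^{\kappa s}s^{-n-1}=(e^{\kappa s}s^{-n})'$ we get
\[
(\kappa\rho-n)\gamma-\rho\gamma'\le
e^{\kappa R}R^{-n}\mathbf 1_{\{\rho<R\}}-e^{\kappa r}r^{-n}\mathbf 1_{\{\rho<r\}} .
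\]
As $\ell(\ell-1)\ge\ell^2/2$, we have $\int\Gamma|H|^2f''d\mu\ge G(r,R)$. For the cross term,
use $\rho\nu|H|\le e^{-\kappa R}\nu^2+\frac14e^{\kappa R}\rho^2|H|^2$. The choice of $\ell$
gives $\frac14e^{2\kappa R}\theta^2\le b$, and therefore
\[
\int\rho\gamma\nu|H|f\,d\mu\le\frac1n\int_{\B_R(p)}\frac{f\nu^2}{\max\{r,\rho\}^n}\,d\mu
+b\int_r^RW .
\]
So \eqref{eq-radial} becomes
\begin{align*}
\frac{e^{\kappa R}}{R^n}\int_{\B_R(p)}f\,d\mu-\frac{e^{\kappa r}}{r^n}\int_{\B_r(p)}f\,d\mu
\ge{}&\frac{n-1}n\int_{\B_R(p)\setminus\B_r(p)}\frac{f\nu^2}{\rho^n}\,d\mu
-\frac1{nr^n}\int_{\B_r(p)}f\nu^2d\mu\\
&+G(r,R)-b\int_r^RW .
\end{align*}
Now add the identity $b\int_{R/2}^RW-b\int_{r/2}^rW=b\int_r^RW-b\int_{r/2}^{R/2}W$. The last
integral costs at most $G(r,R)/3$ by \eqref{eq-G}, and \eqref{eq-almost} follows.

Integrating Theorem \ref{exact} with $f=\cosh$ shows that
$\int_{\B_R(p)}\nu^2\rho^{-n}d\mu<\infty$. Hence the last term of \eqref{eq-almost} tends to
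zero with $r$, and
\[
e^{\kappa R}\m_p(R)\ge\limsup_{r\to0}\m_p(r)+\tfrac23G(0,R).
\]
Letting $R\to0$ shows that the limit $\m_p$ exists.
\end{proof}

\section{Lagrangian currents with harmonic phases: regularity}

We first turn Theorem \ref{exact} into a mean value inequality. Let $f$ satisfy its
hypothesis in $\B_s(p)$, let $0<\sigma<1$, and put $t=(1-\sigma)s$. For
$x\in\B_{\sigma s}(p)$, the triangle inequality gives
$(t^2-|z-x|^2)_+\le(s^2-|z-p|^2)_+$ for all $z$. For $\mu$-a.e.\ such $x$, rectifiability
and Theorem \ref{exact} give
\[
f(\theta(x))\le\vartheta(x)f(\theta(x))=\lim_{\tau\to0}\M_{x,\tau}(f)\le\M_{x,t}(f).
\]
Therefore
\begin{equation}\label{mv}
\sup_{\B_{\sigma s}(p)}f(\theta)\le(1-\sigma)^{-n-2}\M_{p,s}(f).
\end{equation}

\begin{lemma}\label{osc}
Write $o=\osc(p,s)$, and define $\sigma_n\in(0,1/2)$ by $(1-\sigma_n)^{-n-2}=9/8$.
\begin{itemize}
\item[i)] $\M_{p,t}(1)\le\M_{p,s}(1)\cosh o$ for all $0<t\le s$.
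\item[ii)] If $p\in L$, then $\M_{p,s}(1)\cosh o\ge1$.
\item[iii)] If $\M_{p,s}(1)\le4/3$, then $\osc(p,\sigma_ns)\le o-\frac12\tanh o$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\B_s(p)$ meets $L$. Let $a_-\le a_+$ be the infimum and supremum of
$\theta$ there. The weight $f=\cosh(\,\cdot-a_-)$ satisfies $1\le f(\theta)\le\cosh o$ in this
ball. So i) follows from Theorem \ref{exact}, and ii) from \eqref{mv} with $\sigma\to0$.

For iii), we may assume that $\B_{\sigma_ns}(p)$ meets $L$. Let $a_-'\le a_+'$ be the infimum
and supremum of $\theta$ there. Apply \eqref{mv} to $\sinh(\,\cdot-a_-)$ and to
$\sinh(a_+-\cdot\,)$. The sum of these weights is convex on $[a_-,a_+]$, so it is at most its
endpoint value $\sinh o$. Hence
\[
\sinh(a_+'-a_-)+\sinh(a_+-a_-')\le\frac98\cdot\frac43\sinh o=\frac32\sinh o .
\]
On $[0,\infty)$, the function $\sinh$ lies above its tangent line at $o$. So the left side is at least
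$2\sinh o-\big(o-(a_+'-a_-')\big)\cosh o$, which proves iii).
\end{proof}

Parts i) and iii) sustain each other, so a volume bound on a fixed range of scales is enough
for a H\"older estimate.

\begin{lemma}\label{holder}
There are $\alpha,\tau\in(0,1)$, depending only on $n$ and $\beta$, with the following property. If
$\osc(p,R)\le\beta$ and $\M_{p,s}(1)\le5/4$ for all $s\in[\tau R,R]$, then
\[
\osc(p,s)\le2\beta(s/R)^\alpha\qquad\text{for all }0<s\le R .
\]
\end{lemma}

\begin{proof}
Put $\lambda=1-\frac{\tanh\beta}{2\beta}\in(\frac12,1)$. As $t^{-1}\tanh t$ is decreasing,
Lemma \ref{osc} iii) gives
\begin{equation}\label{step}
\osc(p,\sigma_ns)\le\lambda\osc(p,s)\qquad\text{whenever }s\le R\text{ and }\M_{p,s}(1)\le4/3 .
\end{equation}
Choose $N\ge1$ with $\cosh(\lambda^N\beta)\le16/15$, and set $\tau=\sigma_n^N$. Using
\eqref{step} $N$ times, we get $\osc(p,\tau R)\le\lambda^N\beta$. By Lemma \ref{osc} i),
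$\M_{p,s}(1)\le\frac54\cdot\frac{16}{15}=\frac43$ for all $s\le\tau R$. Thus \eqref{step}
applies at every scale, and $\osc(p,\sigma_n^kR)\le\lambda^k\beta$ for all $k$. The lemma
follows with $\alpha$ defined by $\sigma_n^\alpha=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta\le R_0/2$ with $\kappa\delta\le1$. We dilate by $1/r$, which preserves $\ell$ and
\eqref{hyp}. So we may assume $r=1$, with $\kappa$ replaced by
$\kappa'=\kappa r\le\kappa\delta\le1$. Below, $C$ depends only on $n,\beta$ and the original
$U$. Note that $2\le\ell\le C$.

\smallskip
\emph{Step 1: the mean curvature is small.} Put $\phi=(1-|x|)_+$. The mass bound and
\eqref{cac} with $F(t)=t$ give $\m_0(1/2)\le C$. Hence $\m_0\le C$ by Theorem \ref{almost}.
For $\rho<1$ we have $\int_\rho^1s^{-n-1}(s^2-\rho^2)\,ds\ge\frac12(1-\rho)^2$. So Theorem
\ref{almost} and \eqref{hyp} yield
\[
\frac13\int\theta^{\ell-2}|H|^2\phi^2d\mu\le\frac23G(0,1)
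\le\big(e^{\kappa'}(1+\delta)-1\big)\m_0\le C\delta .
\]
To remove the weight, let $\eta=\delta^{1/\ell}$. Since $\theta\ge0$, we have
$1\le e^{1-\theta/\eta}+(\theta/\eta)^{\ell-2}$. Using \eqref{cac} with
$F(t)=-\eta e^{-t/\eta}$ for the first term, we obtain
\begin{equation}\label{smallH}
\int|H|^2\phi^2d\mu\le4e\eta^2\mu(\B_1)+C\eta^{2-\ell}\delta\le C\delta^{2/\ell}.
\end{equation}

\smallskip
\emph{Step 2: volume in smaller balls.} We claim that for each $\epsilon>0$, if $\delta$ is
small in terms of $\epsilon,n,\beta,U$, then
\begin{equation}\label{vol}
\mu(\B_s(p))\le\omega_ns^n+\epsilon\qquad\text{for all }p\in\B_{3/4},\ 0<s\le1/8 .
\end{equation}
Otherwise there are counterexamples $\mu_k,p_k,s_k$ with $\delta_k\to0$, $p_k\to p$ and
$s_k\to s\in[0,1/8]$. Their mean curvatures in $\R^m$ are bounded by $|H_k|+\kappa\delta_k$,
which tends to zero in $L^1$ on compact subsets of $\B_1$ by \eqref{smallH}. By Theorem
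\ref{allard}, a subsequence converges to a stationary integral varifold with
$\mu_\infty(\B_1)\le\omega_n$. Lemma \ref{osc} ii) gives $\mu_k(\B_t)\ge t^n/C$ for $t<1$, so
$0\in\spt\mu_\infty$. The limit is therefore a flat disc of multiplicity one. Then
\[
\limsup_{k\to\infty}\mu_k(\B_{s_k}(p_k))\le\mu_\infty\big(\{\,|x-p|\le s\,\}\big)\le\omega_ns^n,
\]
which is a contradiction.

\smallskip
\emph{Step 3: $L$ is locally a $C^{1,\alpha}$ graph.} Take $\alpha,\tau$ from Lemma
\ref{holder} and $\delta_0$ from Theorem \ref{bv}. Put $K=9n(16\beta+1)$, and fix
$s_0\le1/8$ with $Ks_0^\alpha\le\delta_0$. Since
$\int(s^2-\rho^2)_+\,d\mu=\int_0^s2t\,\mu(\B_t(p))\,dt$, the bound \eqref{vol} implies
\[
\M_{p,s}(1)\le e^{1/8}\Big(1+\frac{(n+2)\epsilon}{2\omega_ns^n}\Big)
\qquad\text{for }p\in\B_{3/4},\ s\le1/8 .
\]
Fix $\epsilon\le\delta_0\omega_ns_0^n$ so small that the right side is at most $5/4$ for
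$s\ge\tau/8$. Then fix $\delta$ by Step 2. Lemma \ref{holder} with $R=1/8$ gives
\[
\osc(x,s)+\kappa's\le(16\beta+1)s^\alpha\qquad\text{for all }x\in\B_{3/4},\ s\le1/8 .
\]
For $s\le s_0$ the right side is at most $1/9$. By Lemma \ref{fvosc} and \eqref{vol}, the
hypotheses of Theorem \ref{bv} hold in $\B_{s_0}(p)$ for every $p\in L\cap\B_{1/2}$. So in a
ball of radius $1/C$ about $p$, the set $L$ is the graph of a function $u$ with
$\|u\|_{C^{1,\alpha}}\le C$. Shrinking the ball by a controlled factor, we may take the base
plane to be $P=T_pL$ and make $|Du|$ smaller than any given constant.

\smallskip
\emph{Step 4: Schauder estimates.} By the constancy theorem \cite[4.1.31]{F}, $T$ and each
$T_j$ are locally constant multiples of this graph. Hence, in graph coordinates with induced
metric $g$, the phase lies in $W^{1,2}_{\rm loc}$. By Definition \ref{def} and \eqref{fv},
\begin{equation}\label{system}
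\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_j\theta\big)=0,\qquad
\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_ju\big)
=\sqrt{\det g}\,\big(J\nabla^L\theta+A\big)^{P^\perp}
\end{equation}
in the weak sense. The first equation has $C^{0,\alpha}$ coefficients, so
$\|\theta\|_{C^{1,\alpha}}\le C$ on a smaller ball by the Schauder estimates in divergence form
\cite[Chapter 5]{GM}. The dilated tensors $J$ and $\mathbf A_U$ have uniformly bounded
derivatives, because the original $U\cap\overline{\B_{R_0/2}}$ is compact and $r\le1$. So the
right side of the second equation is bounded in $C^{0,\alpha}$. This equation is a strongly
elliptic system, as $|Du|$ is small. The same estimates, applied to difference quotients of $u$,
give $\|u\|_{C^{2,\alpha}}\le C$ on a smaller ball. Alternating between the two equations
shows that $u$ is smooth.

Thus $L\cap\B_{1/2}$ is a smooth embedded submanifold, and it is Lagrangian by continuity of
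its tangent planes. For $x,y\in L\cap\B_{1/2}$ with $|x-y|\le1/C$, the $C^2$ bound for the
graph at $x$ gives $d_G(T_xL,T_yL)\le C|x-y|$. For the remaining pairs this holds because
$d_G$ is bounded. Undoing the dilation completes the proof.
\end{proof}

\begin{remark}
The second condition in \eqref{hyp} is used only to obtain \eqref{smallH}. It may therefore be
replaced by $r^{2-n}\int_{\B_r}|H|^2d\mu\le\delta$, or, by \eqref{cac} with $F(t)=t-c$, by
$\osc(0,r)\le\delta$.
\end{remark}

\end{document}
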